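\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\newcommand{\cd}{\!\cdot\!}
\newcommand{\vp}{\varphi}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{3cm}
{\Large\bf A Stringy Cloak from the Horizon to Infinity}

\vskip 2cm
{\bf ABSTRACT}
\end{center}

Curvature-squared terms in 4D $N=2$ supergravity are known to give an $AdS_2\times S^2$ horizon, with $S=A/2$, to certain Calabi-Yau charges whose classical solution is a null singularity. That this horizon belongs to a black hole with a regular exterior has so far rested on numerical integration. We prove it. For every nef D4 charge of this kind, the radial BPS equation has a unique solution with a smooth horizon. This solution is regular outside the horizon and asymptotically flat, for every asymptotic K\"ahler class if the D4 charge squares to zero, and for an open set of large K\"ahler classes otherwise. The first case includes the two-charge black hole on $K3\times T^2$. We also extend the entropy-area relation to arbitrary charges, D6 charge included. If the second Chern class is non-negative on effective divisors, every BPS horizon obeys $A/2\le S+S_{cl}$, where $S_{cl}$ is the classical entropy. Thus $S\ge A/2$ whenever $S_{cl}=0$, and every ratio allowed by this bound occurs at arbitrarily large area.

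\vfill
\end{titlepage}

\section{Introduction}

Higher derivative terms in a gravitational action matter most where the two-derivative solution is singular. Extremal black holes with too few charges to support a classical horizon are a natural place to study their effect, because supersymmetry reduces the problem to algebraic equations and one ordinary differential equation. The algebraic equations decide whether a horizon is possible. The differential equation decides whether that horizon can be joined to flat space without a new singularity appearing on the way.

Our setting is ungauged $N=2$ supergravity in four dimensions. The attractor mechanism of Ferrara, Kallosh and Strominger \cite{FKS} was extended to curvature-squared couplings by Cardoso, de Wit and Mohaupt \cite{CWM}, who also evaluated Wald's entropy \cite{Wald}. Together with K\"appeli they derived the BPS equations away from the horizon \cite{CWKM}. Dabholkar \cite{Dab} showed that these couplings reproduce the entropy of the two-charge system, as anticipated by Sen \cite{Sen95}. Dabholkar, Kallosh and Maloney \cite{DKM} then found a general family of such ``cloaked'' singularities. On a Calabi-Yau threefold, with no D6 charge and a D4 charge of vanishing triple self-intersection, the corrected attractor equations give a horizon of finite area, with $S=A/2$.

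That result concerns the near horizon geometry. The interpolation to infinity was studied numerically by Sen \cite{Sen04} and by Hubeny, Maloney and Rangamani \cite{HMR}, who found solutions that oscillate about the classical one. The authors of \cite{HMR} also argued that the warp factor cannot diverge at finite radius. Two possibilities were left open. First, the horizon is an irregular singular point of the equation, so a power series there need not define a solution. Second, the derivative of the warp factor can diverge while the warp factor stays finite. Cusps do obstruct the interpolation in related Gauss-Bonnet models, as Chen, Gal'tsov, Ohta and Orlov found \cite{CGOO}. Bak, Kim and Rey \cite{BKR} obtained exact solutions, but for degenerate moduli and with an extra term in the prepotential. Goldstein and Jejjala \cite{GJ} recently settled a similar existence problem in Einstein-Weyl gravity with a computer assisted proof. We know of no existence proof for the black holes of \cite{DKM}. Here we give an analytic one, which also establishes uniqueness.

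Our second question is how far the relation $S=A/2$ extends. Cai, Chen, Maeda, Ohta and Pang \cite{Cai} found it for many other small black holes and argued for its universality. The corrected attractor equations with D6 charge have been studied through their five-dimensional lift by Castro, Davis, Kraus and Larsen \cite{CDKL}, and solved in implicit form for general charges by Castellano, L\"ust, Montella and Zatti \cite{CLMZ}. We show that, under a positivity condition on the second Chern class, they imply
\be
\frac A2\le S+S_{cl} \label{main}
\eq
for all charges. The value $S/A=1/2$ is then the minimum over all cloaks, and every larger value occurs.

We use the same action as \cite{DKM}, and treat its BPS equations exactly. Whether the cloak survives all further string corrections is a different question, on which doubts have been raised \cite{CRR,CMW}. We do not address it.

In $\S2$ we collect the BPS equations. In $\S3$ we construct the global solutions, and in $\S4$ we prove (\ref{main}). Examples, beginning with $K3\times T^2$, are given in $\S5$, and we conclude in $\S6$.

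\section{Review}

\subsection{The Corrected Prepotential}

Consider type IIA string theory on a Calabi-Yau threefold $X$. We use the rescaled fields $Y^I=(Y^0,Y)$ and $\Upsilon$ of \cite{CWM,DKM}. We regard $Y$ and the D4 charge $p$ as classes in $H^2(X)$, and the D2 charge $q$ as a class in $H^4(X)$. Products of classes are intersection products. The D6 and D0 charges are $p^0$ and $q_0$, and all charges are treated as real numbers. The prepotential is
\be
F=-\frac{Y^3}{6Y^0}-\frac{c_2\cd Y}{24\,Y^0}\,\frac{\Upsilon}{64}\,, \label{prepot}
\eq
and the K\"ahler class is $J={\rm Im}(Y/Y^0)$. A class in the closure of the K\"ahler cone is called nef. The second Chern class $c_2$ is non-negative on nef classes \cite{Miy}, and hence positive on K\"ahler classes unless it vanishes.

For a constant real class $k$, the shift $Y\to Y+kY^0$ of the $B$-field is a symplectic transformation. It leaves $p^0$, $J$ and ${\rm Im}\,F_\Upsilon$ unchanged, and acts on the other charges by
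\be
\begin{gathered}
p\to p+kp^0,\qquad q\to q-kp-\tfrac12k^2p^0,\\
q_0\to q_0-k\cd q+\tfrac12k^2\cd p+\tfrac16k^3p^0 .
\end{gathered}\label{shift}
\eq

\subsection{The BPS Equations}

A static, spherically symmetric BPS solution has metric
\be
ds^2=-e^{2g}dt^2+e^{-2g}(dr^2+r^2d\Omega^2).
\eq
It is specified by harmonic functions $(H^I,H_I)$ with residues $(p^I,q_I)$ at $r=0$, through the equations \cite{CWKM,HMR}
\begin{gather}
Y^I-\bar Y^I=iH^I,\qquad F_I-\bar F_I=iH_I,\qquad \Upsilon=-64\,g'^2, \label{stab}\\
i(\bar Y^IF_I-Y^I\bar F_I)-e^{-2g}=128\,i\,e^{g}\,\nabla\cd\big[(F_\Upsilon-\bar F_\Upsilon)\nabla e^{-g}\big], \label{warp}
\end{gather}
together with $H^IH_I'=H_IH^{I\prime}$. Here $\nabla$ is the flat gradient and a prime is $d/dr$.

At an $AdS_2\times S^2$ horizon, (\ref{stab}) reduces to the attractor equations, in which the harmonic functions are replaced by the charges and $\Upsilon=-64$. The area and entropy are $A=4\pi i(\bar Y^IF_I-Y^I\bar F_I)$ and $S=A/4-256\pi\,{\rm Im}\,F_\Upsilon$ \cite{CWM}. For (\ref{prepot}), with $\psi=\arg Y^0$, these read
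\be
\frac{A}{4\pi}=\frac43|Y^0|^2J^3+\frac{c_2\cd J}{6}\cos2\psi,\qquad S=\frac A4+\frac\pi6\,c_2\cd J . \label{AS}
\eq

\subsection{Small Calabi-Yau Black Holes}

The charges considered in \cite{DKM} have $p^0=0$ and a D2 charge of the form $q=kp$. The shift (\ref{shift}) removes $q$, and we call the resulting D0 charge $-n$. The cloaked family is
\be
p\ \,{\rm nef},\qquad p^3=0,\qquad c_2\cd p>0,\qquad n>0. \label{family}
\eq
We require $p$ to be nef because $J$ is proportional to $p$ at the horizon.

We take the $B$-field to be constant, and zero in this frame. The non-vanishing harmonic functions are then $H=h+p/r$, with $h$ a K\"ahler class, and $H_0=-a$. Here and below
\be
a=a_\infty+\frac nr,\qquad D=\frac{H^3}{6},\qquad c=\frac{c_2\cd H}{6},
\eq
with $a_\infty>0$. Equations (\ref{stab}) and (\ref{warp}) give $Y=iH/2$ and \cite{HMR}
\be
e^{-2g}=\frac{D}{Y^0}+\frac1{r^2}\left(\frac{r^2c\,g'}{2Y^0}\right)',\qquad Y^0=\frac12\sqrt{\frac{D+c\,g'^2}{a}}\,. \label{ode}
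\eq
Without the terms in $c$ one has $e^{-2g}=2\sqrt{aD}$, which is singular at $r=0$ since $p^3=0$. The K\"ahler class at infinity is $J_\infty=h\sqrt{6a_\infty/h^3}$.

\section{A Global Cloak for a Null Singularity}

In this section we solve the existence problem for (\ref{ode}) with the charges (\ref{family}). The equation contains the lengths
\be
r_0=\frac{n}{a_\infty},\qquad r_1=\frac{c_2\cd p}{c_2\cd h},\qquad r_*=\sqrt{\frac{r_0r_1}{2}},
\eq
and the function
\be
\mu(r)=\frac{r^2D}{c}=r\;\frac{3p^2\cd h+3r\,p\cd h^2+r^2h^3}{c_2\cd p+r\,c_2\cd h}\,. \label{mu}
\eq
At $r=0$ this has a double zero if $p^2=0$, and a simple zero otherwise.

If $p^2=0$ we put no restriction on $h$ or $a_\infty$. If $p^2\ne0$ we assume
\be
(p\cd h^2)(c_2\cd p)\ge(p^2\cd h)(c_2\cd h),\qquad 2(r_0+r_*)\,\mu(r_*)\le r_* . \label{cond}
\eq
These conditions can be met for any charges. For $h=p+\epsilon\tilde h$, with $\tilde h$ K\"ahler, the ratio of the two sides of the first tends to $2$ as $\epsilon\to0$. At fixed $h$ the second holds for all large $a_\infty$, that is at large volume, since $r_0$ and $r_*$ tend to zero while $\mu(r_*)/r_*$ stays bounded. So (\ref{cond}) holds on a non-empty open set of classes $J_\infty$.

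We will prove the following. {\em Equation (\ref{ode}) has exactly one solution for which $r^2e^{-2g}$ extends to a smooth positive function at $r=0$. This solution is smooth for all $r>0$. Its horizon area is $A=4\pi\sqrt{n\,c_2\cd p/6}$, and at large $r$}
\be
e^{-2g}=2\sqrt{aD}+O(1/r),\qquad g'=O(1/r). \label{flat}
\eq
The limiting value of $e^{-2g}$ can be set to one by rescaling $t$ and $r$.

\subsection{First Order Form}

Introduce $W=r^2\sqrt{ac}$ and $m=\sqrt{D/c}$, and replace $g$ and $g'$ by
\be
E=r^2e^{-2g}>0,\qquad \vp=\arctan(g'/m)\in(-\tfrac\pi2,\tfrac\pi2).
\eq
Then $Y^0=\sqrt{D/a}\,/(2\cos\vp)$, and (\ref{ode}) is equivalent to
\be
\frac{E'}{E}=\frac2r-2m\tan\vp,\qquad (W\sin\vp)'=E-2mW\cos\vp . \label{first}
\eq
The function $W\propto r\sqrt{(r+r_0)(r+r_1)}$ is increasing, and we write a dot for $d/d\ln W$. Define
\be
w=\frac{E}{W'},\qquad B=\frac{WW'}{r^2},\qquad \theta=1-\frac{\dot B}{B},\qquad \eta=\frac{2mW}{W'} .
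\eq
The system becomes
\be
\dot w=w(\theta-\eta\tan\vp),\qquad (\sin\vp)^{\displaystyle\cdot}=w-\sin\vp-\eta\cos\vp . \label{sys}
\eq
Cusps are a real possibility here. With $\vp$ as independent variable, (\ref{sys}) is regular at $\vp=\pi/2$, $w>1$. An open set of solutions therefore reaches $g'=\infty$ at finite $r$ and finite $g$. We must show that the solution leaving the horizon is not among them.

We need some properties of the coefficients. Let $\partial=r\,d/dr$ and
\be
b=\partial\ln W=1+\frac12\Big(\frac r{r+r_0}+\frac r{r+r_1}\Big),\qquad \kappa=\frac{\partial b}{b}.
\eq
The function $b$ increases from $1$ to $2$. Each fraction $x=r/(r+r_i)$ obeys $\partial x=x(1-x)$, which is concave in $x$, so
\be
0\le\kappa\le\frac{(b-1)(2-b)}{b}. \label{kappa}
\eq
Differentiating (\ref{mu}) shows that $\mu/r$ is non-decreasing, by the first condition in (\ref{cond}), which is automatic when $p^2=0$. Since $B=bW^2/r^3$ and $\eta=2\sqrt\mu/b$, we obtain
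\be
b(1-\theta)=2b-3+\kappa,\qquad 2b\,\frac{\dot\eta}{\eta}\ge1-2\kappa . \label{coef}
\eq

Next, $W'\propto P_1/\sqrt{P_0}$ and $B\propto P_1/r$, where
\be
P_0=r_0r_1+(r_0+r_1)r+r^2,\qquad P_1=r_0r_1+\tfrac32(r_0+r_1)r+2r^2 .
\eq
For a polynomial $P=\sum_j\pi_jr^j$ with positive coefficients, $\partial^2\ln P$ is the variance of $j$ in the probability weights $\pi_jr^j/P$. Each weight of $P_1$ is at least half the corresponding weight of $P_0$. A variance is the least mean square distance from a constant, so the variance for $P_1$ is at least half that for $P_0$. Hence $\partial^2\ln W'\ge0$, and $b\theta=2-\partial\ln W'$ decreases from $2$ to $1$. It follows that $\theta$ decreases from $2$ to $1/2$. It equals $1$ at the minimum of $B$, which lies at $r=r_*$.

Our main tool is the function
\be
L=\tfrac12(w-1)^2+w\big[\theta(1-\sin\vp)-\eta\cos\vp\big]. \label{L}
\eq
If $L\le-\epsilon<0$, then
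\be
w\eta\cos\vp\ge\epsilon+\tfrac12(w-1)^2 . \label{trap}
\eq
On a compact interval of $r>0$, this confines $(w,\vp)$ to a compact subset of $w>0$, $|\vp|<\pi/2$. A solution can therefore be continued for as long as $L\le-\epsilon$. From (\ref{sys}),
\be
\dot L=w\big[(\theta-1)(\theta-\eta\tan\vp)(1-\sin\vp)+\dot\theta(1-\sin\vp)-\dot\eta\cos\vp\big].
\eq
Put $T=(1-\sin\vp)/\cos\vp>0$, so that $T\tan\vp=(1-T^2)/2$. Since $\dot\theta\le0$,
\be
\dot L\le w\cos\vp\,\Big[(\theta-1)\Big(\theta T-\frac\eta2(1-T^2)\Big)-\dot\eta\Big]. \label{Ldot}
\eq

\subsection{The Horizon}

Near $r=0$ we use $u=1/(rg')$ and $\sigma=\sin\vp=(1+\mu u^2)^{-1/2}$. Equations (\ref{first}) become
\be
rE'=2E\Big(1-\frac1u\Big),\qquad E=(W\sigma)'+\frac{2W}{r}\mu u\sigma . \label{hor}
\eq
They have a unique formal power series solution. At lowest order
\be
E(0)=E_0\equiv W'(0)=\sqrt{n\,c_2\cd p/6}\,,\qquad u(0)=1 .
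\eq
If $u$ is known modulo $r^j$, the second equation fixes $E$ modulo $r^{j+1}$, because $\mu(0)=0$. The first then fixes $u$ modulo $r^{j+1}$.

We do not need this series to converge. As is usual at an irregular singular point \cite{Wasow}, we compare true solutions with its truncations. Write the second equation as $\mu ru'=(G-E)/K$, where
\be
G=W'\sigma-\tfrac12W\mu'u^2\sigma^3+\frac{2W}{r}\mu u\sigma,\qquad K=\frac Wr u\sigma^3 .
\eq
For $u=1+O(r)$ we have $K=E_0+O(r)$ and $\partial G/\partial u=O(\mu)$. The truncation at order $j\ge3$ solves both equations up to $O(r^{j+1})$, and it has $G-E=O(\mu)$. Let $(\delta E,\delta u)$ be the difference between a true solution and the truncation. While $|\delta E|,|\delta u|\le r$,
\begin{align}
r\,\delta E'&=2E_0\,\delta u+O(r)(|\delta E|+|\delta u|)+O(r^{j+1}),\nonumber\\
\mu r\,\delta u'&=-\delta E/E_0+O(r)|\delta E|+O(\mu)|\delta u|+O(r^{j+1}).
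\end{align}
The leading terms cancel in the derivative of ${\cal N}^2=(\delta E/E_0)^2+2\mu\,\delta u^2$. Using $r=O(\sqrt\mu)$ and $r\mu'=O(\mu)$, we find
\be
r{\cal N}'\le C{\cal N}+C_jr^j . \label{gron}
\eq
This holds on an interval $(0,\epsilon_j)$, and by shrinking the interval we may take $C$ independent of $j$.

Choose $j>C$, and start a solution with ${\cal N}=0$ at a small radius $\epsilon$. By (\ref{gron}), ${\cal N}\le C_jr^j/(j-C)$. Thus $\delta E=O(r^j)$ and $\delta u=O(r^{j-1})$, so the assumed bounds persist up to a radius independent of $\epsilon$. A subsequence converges as $\epsilon\to0$ to a solution with ${\cal N}=O(r^j)$. The difference of two such solutions obeys (\ref{gron}) without the last term. For this difference $r^{-C}{\cal N}$ is non-increasing and tends to zero at $r=0$, so it vanishes.

The solution is therefore independent of $j$, and has the whole formal series as its asymptotic expansion. By (\ref{hor}) its derivatives of all orders have asymptotic expansions too, which must be the termwise derivatives. So it is smooth on $r\ge0$ near the horizon. Conversely, if $E$ is smooth and positive at $r=0$, then $u$ is smooth by (\ref{hor}), and their Taylor series solve (\ref{hor}) formally. This proves uniqueness.

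In the ingoing coordinate $dv=dt+e^{-2g}dr$ the metric is
\be
ds^2=-\frac{r^2}{E}\,dv^2+2\,dv\,dr+E\,d\Omega^2 .
\eq
Hence $r=0$ is a smooth degenerate horizon of area $4\pi E_0$, in agreement with \cite{DKM}. The scalars $Y/Y^0$ are smooth there as well, because $rY^0$ is smooth and positive. For later use, (\ref{hor}) gives
\be
w=1+O(\mu),\qquad \cos\vp\sim\sqrt\mu,\qquad 1-\sin\vp\sim\mu/2\qquad (r\to0). \label{near}
\eq

\subsection{The Inner Region}

We now show that the solution reaches $r_*$, and that $L(r_*)<0$. In this region $\theta\ge1$.

Suppose first that $p^2\neq0$. By (\ref{near}), $L\sim-\mu$ is negative near the horizon. While $L<0$ we have $\theta T<\eta$, so (\ref{Ldot}) gives
\be
\dot L\le\frac{w\eta\cos\vp}{2b}\Big[b(\theta-1)\Big(1+\frac{\eta^2}{\theta^2}\Big)-2b\frac{\dot\eta}\eta\Big].
\eq
Since $(\theta-1)/\theta^2\le1/4$, we have $b(\theta-1)\eta^2/\theta^2\le\mu$. By (\ref{coef}) and (\ref{kappa}), the bracket is then at most
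\be
\mu+\kappa-2(b-1)\le\mu-(b-1)\le r\Big(\frac{\mu(r_*)}{r_*}-\frac1{2(r_0+r_*)}\Big)\le0 .
\eq
So $L$ is non-increasing up to $r_*$, as required.

Now let $p^2=0$. Here $\mu(r_*)$ may be arbitrarily large, and we use a moving barrier instead. Define
\be
\xi=Bw\cos\vp,\qquad \zeta=B(w\sin\vp-1),\qquad \rho=B\eta=2(ra)\sqrt{(rc)(rD)} .
\eq
Because $p^2=0$, each of $ra$, $rc$ and $rD$ is a positive, increasing, linear function of $r$. So $\rho$ increases from a value $\rho_0>0$. Equations (\ref{sys}) become
\be
\dot\xi=-\frac{w}{\cos\vp}\,\zeta,\qquad \dot\zeta=\frac{w}{\cos\vp}\Big(\xi-\rho+(\theta-1)\frac{\xi}{w^2}\Big), \label{cart}
\eq
with $B^2w^2=\xi^2+(B+\zeta)^2$. In particular
\be
(\xi^2+\zeta^2)^{\displaystyle\cdot}=2\dot\xi\Big(\rho-(\theta-1)\frac\xi{w^2}\Big). \label{energy}
\eq
By (\ref{near}), $(\xi,\zeta)\to(\rho_0/2,0)$ at the horizon.

Let $\xi_0=\rho_0/4$. For each fixed $r\le r_*$, define $\Sigma(x,r)$ on $x\ge\xi_0$ by
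\be
\frac{\partial\Sigma}{\partial x}=2\rho-\frac{2(\theta-1)\,x}{1+\max(\Sigma,0)/B^2},\qquad \Sigma(\xi_0,r)=\xi_0^2 . \label{barrier}
\eq
As $r$ grows, $\rho$ increases while $\theta-1$ and $B$ decrease, so the right hand side increases. By comparison of solutions, $\Sigma$ is non-decreasing in $r$. It is also locally Lipschitz, and it obeys $\Sigma\le\xi_0^2+2\rho(x-\xi_0)<2\rho x$.

We claim that
\be
\Delta=\Sigma(\xi,r)-\xi^2-\zeta^2
\eq
is positive along the solution. As $r\to0$, equation (\ref{barrier}) tends to $\partial\Sigma/\partial x=2\rho_0-2x$, which gives $\Delta\to\rho_0^2/8$. While $\Delta>0$ the solution cannot reach $\xi=\xi_0$, since there $\Delta=-\zeta^2$. Dropping the non-negative $r$-derivative of $\Sigma$ and using (\ref{energy}), we have almost everywhere
\be
\dot\Delta\ge2(\theta-1)\xi\dot\xi\Big(\frac1{w^2}-\frac1{1+\Sigma/B^2}\Big)
=\frac{2(\theta-1)\xi}{w^2(B^2+\Sigma)}\,\big(\dot\xi\Delta-2B\zeta\dot\xi\,\big).
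\eq
By (\ref{cart}), $\zeta\dot\xi\le0$, so the last term can be dropped as well. Moreover $\Delta>0$ implies
\be
\xi>\xi_0,\qquad \xi^2+\zeta^2<2\rho\xi . \label{disc}
\eq
On any interval $[\epsilon,r_*]$, these bounds keep $(w,\vp)$ in a compact subset of its domain. Hence $\dot\Delta\ge-{\rm const}\cdot\Delta$ there, and $\Delta$ cannot reach zero. The solution therefore extends to $r_*$. At that radius $\theta=1$, and (\ref{disc}) gives
\be
2B^2L=\xi^2+\zeta^2-2\rho\xi<0 .
\eq

\subsection{The Outer Region}

For $r\ge r_*$ we have $0<\theta\le1$, and the two cases can be treated together. The terms in (\ref{Ldot}) that contain $T$ are now non-positive, so
\be
\dot L\le\frac{w\eta\cos\vp}{2b}\Big[b(1-\theta)-2b\frac{\dot\eta}{\eta}\Big].
\eq
By (\ref{coef}) and (\ref{kappa}), the bracket is at most
\be
3\kappa-2(2-b)\le-\frac{(2-b)(3-b)}{b}\le0 .
\eq
Thus $L\le L(r_*)<0$, and the solution is smooth for all $r>0$.

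It remains to prove (\ref{flat}). Let $ds=2m\,dr$, and let $V=e^{-2g}/(2\sqrt{aD})=w/\eta$ be the ratio of the warp factor to its classical value. With a subscript $s$ denoting $d/ds$, equations (\ref{first}) read
\be
V_s=V(\alpha-\tan\vp),\qquad (\sin\vp)_s=V-\cos\vp-\beta\sin\vp, \label{far}
\eq
where $\alpha=-(\ln\sqrt{aD})_s$ and $\beta=(\ln W)_s$. At large $r$, the functions $m$, $W/r^2$ and $\eta/r$ tend to positive constants, and
\be
\alpha=O(r^{-2}),\qquad \alpha_s=O(r^{-3}),\qquad \beta=O(r^{-1}),\qquad \beta_s=O(r^{-2}).
\eq
From (\ref{trap}), $\epsilon/\eta^2\le V\le2+2/\eta$. So $V$ is bounded and $\ln V=O(\ln r)$.

We measure the distance from the classical solution by $f=\frac12|Ve^{i\vp}-1|^2$, and introduce the bounded function $\chi=\vp-V\sin\vp$. From (\ref{far}),
\begin{align}
f_s&=\alpha V(V-\cos\vp)-\beta V\sin\vp\tan\vp,\nonumber\\
\chi_s&=2V\sin\vp\tan\vp-2f-\beta\tan\vp+(\beta-\alpha)V\sin\vp .
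\end{align}
Combining the two,
\be
\begin{split}
\big(f+\tfrac12\beta\chi\big)_s={}&-\beta f+\alpha V(V-\cos\vp)+\tfrac12\beta_s\chi\\
&-\tfrac12\beta^2(\tan\vp-V\sin\vp)-\tfrac12\alpha\beta V\sin\vp .
\end{split}\label{virial}
\eq
The only term not yet known to be bounded contains $\tan\vp=\alpha-(\ln V)_s$. We absorb it by defining $f_1=f+\frac12\beta\chi-\frac12\beta^2\ln V$. Then (\ref{virial}) gives $(Wf_1)_s=O(1)$, and so $f=O(1/r)$.

In particular $(V,\vp)\to(1,0)$. Near this point $\vp=O(\sqrt f)$, while $\chi$ and $\tan\vp-V\sin\vp$ are $O(f)$, and
\be
V(V-\cos\vp)=(\sin\vp)_s+\beta\sin\vp+O(f).
\eq
For $f_2=f+\frac12\beta\chi-\alpha\sin\vp$, equation (\ref{virial}) now gives
\be
(Wf_2)_s=O\big(f+\sqrt f/r\big),\qquad f-f_2=O\big(f/r+\sqrt f/r^2\big).
\eq
Inserting $f=O(1/r)$ yields $f=O(r^{-2}\ln r)$. With this bound $(Wf_2)_s$ is integrable, so $f=O(r^{-2})$. Hence $V-1$ and $\vp$ are $O(1/r)$. This is (\ref{flat}), and the proof is complete.

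\section{Entropy and Area for Arbitrary Charges}

In this section we allow all charges and study the horizon alone. By a horizon we mean a solution of the attractor equations with $Y^0\ne0$, $J$ nef and $A>0$. We take $X$ to be projective with $h^{2,0}=0$, and assume that
\be
c_2\cd{\cal D}\ge0\quad\mbox{for every effective divisor }{\cal D}. \label{pos}
\eq
This is automatic when every effective divisor is nef. It is a real restriction, since it fails if $X$ contains a projective plane. We will show that {\em every horizon obeys $A/2\le S+S_{cl}$}.

The case $p^0=0$ follows from the known solution \cite{CWM}. Up to an overall sign of the charges $Y^0>0$, so $p=2Y^0J$ is nef. Shifting the $B$-field to zero gives $(Y^0)^2=(p^3+c_2\cd p)/24n$. The classical entropy is $S_{cl}=2\pi\sqrt{np^3/6}$, and (\ref{AS}) gives
\be
S=2\pi\sqrt{n(p^3+c_2\cd p)/6}\,,\qquad \frac A2-S=\frac{S_{cl}^2}{S}\le S_{cl} .
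\eq

Now let $p^0\ne0$, and choose the overall sign so that $p^0>0$. The combinations
\be
Q=p^2+2p^0q,\qquad \ell=p^3+3p^0\,p\cd q+3(p^0)^2q_0
\eq
are invariant under (\ref{shift}), which we use to set $p=0$. The magnetic attractor equations are solved by
\be
Y^0=\frac{p^0e^{i\psi}}{2\sin\psi},\qquad Y=-\frac{y}{2\sin\psi},\qquad 0<\psi<\pi,
\eq
with $y$ real. Since $J=y\sin\psi/p^0$, the class $y$ is nef. The electric equations become
\be
Q=y^2-\gamma,\qquad \ell=N\cos\psi, \label{att}
\eq
where
\be
\gamma=\tfrac13c_2\sin^2\psi,\qquad N=y^3-3\gamma\cd y .
\eq
This is a reparametrization of the equations in \cite{CLMZ}, with their higher genus terms omitted. From (\ref{AS}),
\be
A=\frac{2\pi\sin\psi}{3p^0}\big(2y^3+c_2\cd y\cos2\psi\big),\qquad S=\frac{\pi\sin\psi}{3p^0}\big(y^3+c_2\cd y\cos^2\psi\big), \label{AS6}
\eq
and therefore
\be
\frac A2-S=\frac{\pi\sin\psi}{3p^0}\,N . \label{diff}
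\eq

The classical entropy is obtained by dropping $c_2$. If $Q=y_0^2$ with $y_0$ K\"ahler, this gives Shmakova's formula \cite{Shm}
\be
S_{cl}=\frac{\pi}{3p^0}\sqrt{{\rm vol}(Q)^2-\ell^2}\,, \label{Scl}
\eq
with ${\rm vol}(Q)=y_0^3$. By the Khovanskii-Teissier inequality $(y_0^2\cd\omega)^3\ge(y_0^3)^2\omega^3$, valid for nef classes, we may also write
\be
{\rm vol}(Q)=\inf_{\omega\ {\rm K\ddot ahler}}\frac{\max(Q\cd\omega,0)^{3/2}}{(\omega^3)^{1/2}} . \label{vol}
\eq
This is Xiao's volume of a curve class, a continuous function of $Q$ \cite{Xiao,LX}. We use (\ref{Scl}) and (\ref{vol}) to define $S_{cl}$ for all charges, setting $S_{cl}=0$ when ${\rm vol}(Q)\le|\ell|$. In particular $S_{cl}$ vanishes at any limit of classical black holes whose area shrinks to zero.

If $N\le0$, then (\ref{main}) follows at once from (\ref{diff}). If $N>0$, we claim that
\be
{\rm vol}(y^2-\gamma)\ge N . \label{morse}
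\eq
The Morse inequality of Lehmann and Xiao \cite{LX} gives the lower bound $N\sqrt{N/y^3}$. That is too weak here, since $|\ell|$ can be arbitrarily close to $N$.

To prove (\ref{morse}), fix a K\"ahler class $\omega$. We must show that $Q\cd\omega\ge N^{2/3}(\omega^3)^{1/3}$. Note that $y^3\ge N>0$. The inequality is homogeneous in $\omega$, and also in $(y,\gamma)$ with weights $(1,2)$. So we may set $y^3=\omega^3=1$ and write
\be
N=\nu^3,\quad 0<\nu\le1,\qquad y^2\cd\omega=\lambda^2,\quad\lambda\ge1 .
\eq
Let $\tau$ be the largest number such that $y-\tau\omega$ lies in the closure of the effective cone. Then $\tau>0$ because $y$ is big, and $\tau\le1$ because the volume of divisors is monotone. Condition (\ref{pos}) gives $\gamma\cd(y-\tau\omega)\ge0$, that is
\be
3\tau\,\gamma\cd\omega\le1-\nu^3 .
\eq
We now use the Diskant inequality of Boucksom, Favre and Jonsson \cite[Theorem F]{BFJ}. For two nef classes of unit cube on a projective threefold, with $\lambda$ and $\tau$ as above, it states that $\lambda^3-1\ge(\lambda-\tau)^3$. Since $\lambda\ge1$, this implies $3\tau\lambda^2\ge1+3\tau^2-\tau^3$. Subtracting the previous inequality,
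\be
3\tau\,(Q\cd\omega-\nu^2)\ge\nu^3-3\tau\nu^2+3\tau^2-\tau^3=(\nu-\tau)^3+3\tau^2(1-\nu).
\eq
The right hand side is clearly non-negative for $\tau\le\nu$. It is also non-negative for $\nu<\tau\le1$, since then $(\tau-\nu)^3\le\tau^2(1-\nu)$. This proves (\ref{morse}).

Inserting (\ref{morse}) and $\ell=N\cos\psi$ into (\ref{Scl}), we find
\be
S_{cl}\ge\frac{\pi\sin\psi}{3p^0}\,N=\frac A2-S,
\eq
which is (\ref{main}). For a cloak, meaning a horizon with $S_{cl}=0$, we conclude that
\be
S\ge\frac A2\,. \label{bound}
\eq
There is also a consequence for the moduli. A cloak with $p^0=0$ has $J^3=0$. A cloak with $p^0\ne0$ has $N\le0$, and hence $(p^0)^2J^3\le c_2\cd J$. So no choice of charges produces cloaks whose K\"ahler class grows without bound along a ray inside the K\"ahler cone.

\section{Cloaks on $K3\times T^2$ and on Fibered Threefolds}

On $K3\times T^2$, take $p^1$ D4-branes on $K3$ and $n$ D0-branes. This is the system dual to the heterotic string with winding and momentum \cite{Dab}. Here $p^2=0$ and $c_2\cd p=24p^1$, so $\S3$ applies with no restriction. For all positive $n$ and $p^1$, and every asymptotic K\"ahler class, there is a unique black hole solution of (\ref{ode}) with a smooth horizon, and it has
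\be
A=8\pi\sqrt{np^1}\,,\qquad S=4\pi\sqrt{np^1}\,.
\eq
The same holds for D4-branes on the fiber of any $K3$ fibration. The $O(1/r)$ term in (\ref{flat}) accommodates the oscillations seen numerically in \cite{Sen04,HMR}, which Sen attributed to the choice of field variables. Our result bounds them, but does not remove them.

We turn to cloaks with D6 charge. Let $X$ be a hypersurface of bidegree $(2,4)$ in $\mathbb P^1\times\mathbb P^3$, with hyperplane classes $\omega_1$ and $\omega_2$. Then
\be
\omega_1^2=0,\qquad \omega_1\omega_2^2=4,\qquad \omega_2^3=2,\qquad c_2\cd\omega_1=24,\qquad c_2\cd\omega_2=44 .
\eq
Take $\psi=\pi/2$ and $y=y_1\omega_1+\sqrt2\,\omega_2$. By (\ref{att}), $\ell=0$ and $Q\cd\omega_1=0$, so the D2-branes lie in the $K3$ fiber. Letting $\omega\to\omega_1$ in (\ref{vol}) shows that the classical area vanishes. From (\ref{AS6}),
\be
A=\frac{8\pi}{p^0}\big(2y_1-3\sqrt2\big),\qquad S=\frac A2+\frac{40\sqrt2\,\pi}{3p^0}\,.
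\eq
For $y_1>3/\sqrt2$ this is a cloak with $S>A/2$. Unlike the horizons of (\ref{family}), it has $J$ in the interior of the K\"ahler cone.

Finally let $X$ be the bicubic in $\mathbb P^2\times\mathbb P^2$, which is elliptically fibered and has
\be
\omega_1^3=\omega_2^3=0,\qquad \omega_1^2\omega_2=\omega_1\omega_2^2=3,\qquad c_2\cd\omega_1=c_2\cd\omega_2=36 .
\eq
Neither edge of the nef cone is big, so every effective divisor is nef and (\ref{pos}) holds. Take $y=y_1\omega_1+y_2\omega_2$ with
\be
y_2(2y_1+y_2)=4\sin^2\psi .
\eq
This is the condition $Q\cd\omega_1=0$, and it again gives ${\rm vol}(Q)=0$ and $S_{cl}=0$. Now (\ref{AS6}) yields
\be
A=\frac{6\pi\sin\psi}{p^0}(y_1+y_2)\big(4\cos^2\psi-y_2^2\big),\qquad \frac SA=\frac14+\frac1{4\cos^2\psi-y_2^2}\,.
\eq
We can hold $4\cos^2\psi-y_2^2$ at any value in $(0,4)$ and send $y_2\to0$, so that $y_1$ and $A$ diverge. Every ratio $S/A>1/2$ therefore occurs at arbitrarily large area. The ratio $1/2$ is attained on the same threefold by (\ref{family}) with $p\propto\omega_1$, so (\ref{bound}) describes the range exactly.

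In this family $N<0$, so the horizons just found have $\ell\neq0$, and their charges lie strictly beyond the classical threshold ${\rm vol}(Q)=|\ell|$. At the threshold itself, $\ell=0$ forces $\cos\psi=0$ and hence $A<0$. These zero area solutions receive no cloak at all.

\section{Conclusions}

We have shown that every cloaked horizon in the family (\ref{family}) belongs to an asymptotically flat BPS black hole with no singularity on or outside the horizon, and that smoothness of the horizon determines the solution. When $p^2=0$ this holds for every asymptotic K\"ahler class. We have also shown that, under the condition (\ref{pos}), the relation $S=A/2$ is the extreme case of a bound that holds for arbitrary charges.

Several questions remain. When $p^2\ne0$ the function $\rho$ decreases near the horizon, so the barrier of $\S3.3$ is not available, and we do not know whether (\ref{cond}) can be dropped or whether a cusp forms for other moduli. We have kept the $B$-field constant, and we have constructed the D6 cloaks only near the horizon. Lastly, worldsheet instantons and further derivative corrections are not parametrically small at these horizons, and their effect on the global solution has still to be determined.

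\end{document}
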